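\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T_2}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\PL}{\mathbf L}
\newcommand{\PM}{\mathbf M}
\newcommand{\dist}{\operatorname{dist}}

\title{Frequency locking in systems with rotational symmetry:\\
arbitrary wave frequencies and a sharp intensity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stable relative periodic orbit of an $S^1$-equivariant system under a forcing of modulated wave type, with intensity $\gamma$ and wave frequency $\alpha$. Recke, Samoilenko, Tkachenko and Yanchuk found cones of parameters in which the modulation frequency locks. They assumed that $\alpha$ is large and, if the forcing has zero mean, that $\gamma\ge c_1/\alpha$. We describe the locking region to leading order for arbitrary $\alpha$ away from resonances, with no lower bound on $\gamma$, and we prove that locking fails outside it. At the resonances, locking is governed by a flow on a two-torus. For $C^l$ systems with zero-mean forcing, the lower bound that serves all large $\alpha$ is $\gamma\ge c\,\alpha^{1-l}$. Here any $c>0$ is admissible, and $c$ cannot be replaced by any function of $\alpha$ that tends to zero.
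\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{sys}
\frac{dx}{dt}=f(x)+\gamma g(x,\beta t,\alpha t),\qquad x\in\R^n,
\end{equation}
with three positive parameters: the wave frequency $\alpha$, the modulation frequency $\beta$ and the intensity $\gamma$. The maps $f$ and $g$ are of class $C^l$, $l\ge4$. Let $A\ne0$ be a skew-symmetric matrix with $e^{2\pi A}=I$. We call a field $v(x,\theta,\xi)$ \emph{covariant} if it is $2\pi$-periodic in $\theta$ and $\xi$ and
\[
v(e^{A\varphi}x,\theta,\xi+\varphi)=e^{A\varphi}v(x,\theta,\xi)\quad\text{for all }\varphi\in\R .
\]
We assume that $g$ is covariant and that $f(e^{A\varphi}x)=e^{A\varphi}f(x)$. For $\gamma=0$, let there be an exponentially orbitally stable modulated wave $e^{A\alpha_0t}x_0(\beta_0t)$, where $\alpha_0,\beta_0>0$, the function $x_0$ is $2\pi$-periodic, and $x_0'(\psi)$, $Ax_0(\psi)$ are linearly independent. The wave lies on the invariant torus
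\[
\T=\{e^{A\varphi}x_0(\psi):\ \psi,\varphi\in\R\}.
\]
We ask for which parameters the solutions near $\T$ adopt the modulation frequency $\beta$.

The strongest earlier answer that we know is due to Recke, Samoilenko, Tkachenko and Yanchuk \cite{RSTY}, whose standing assumptions we have just listed. It depends on the mean
\[
g_1(x,\theta)=\frac1{2\pi}\int_0^{2\pi}g(x,\theta,\xi)\,d\xi .
\]
They prove locking if $\alpha$ is large, $\gamma$ is small and $(\beta-\beta_0)/\gamma$ lies in the range of a periodic function $G_1$. In the degenerate case $g_1\equiv0$ they prove locking if $\alpha$ is large, $c_1/\alpha\le\gamma\le c_2\sqrt\alpha$, and $\alpha(\beta-\beta_0)/\gamma^2$ lies in the range of a second function $G_2$. Both functions must have non-degenerate critical points, and neighborhoods of the critical values are excluded. Informally, we prove the following.

\emph{Non-degenerate case.} The cone given by $G_1$ is the locking region to leading order for all $\alpha$ outside finitely many resonance strips of width $O(\gamma)$. Inside the strips an explicit flow on a two-torus takes over, and the cone can disappear.

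\emph{Degenerate case.} For almost every $\alpha$, large or not, the locking region is a cone of width $O(\gamma^2)$ that reaches down to $\gamma=0$. For \emph{all} large $\alpha$, the cone given by $G_2$ is correct down to $\gamma=c\alpha^{1-l}$, and this bound is optimal.

In both cases we show that no solution locks outside the cone. The locking statements need no hypothesis on critical points and exclude no interior critical values.

We use the local coordinates and the functions $G_1,G_2$ of \cite{RSTY}, and we also obtain the locked integral manifolds found there. The case $\alpha\approx\alpha_0$ was studied by Recke and Peterhof \cite{RP}. The reduction of a double resonance to a flow on a torus is known from \cite{BGKM}. Second-order phase equations are familiar for limit cycles, see e.g.\ \cite{MRP}. Our estimate for analytic systems uses Neishtadt's truncation argument \cite{Nei}. Later locking results such as \cite{DT,KR} concern periodic solutions under impulsive forcing or of hyperbolic equations.

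System \eqref{sys} models self-pulsating lasers with modulated injection. Purely optical injection corresponds to a forcing that is independent of $x$. Then $G_2\equiv0$, so the results of \cite{RSTY} do not apply. This case was treated in \cite{RSTTY} for a special class of $f$, large $\alpha$ and $\mu^*/\alpha<\gamma<\mu_*\alpha$. For limit cycles, the corresponding locking function was derived by Pyragas and Novi\v cenko \cite{PN}. Our theorems cover it for general $f$.

Section \ref{s:main} states the results. Section \ref{s:av} constructs the averaging transformations, and Section \ref{s:loc} contains the local coordinates and the linear response of the torus. Section \ref{s:dyn} analyzes a normal form common to all cases. The theorems are proved in Section \ref{s:proofs}, and Section \ref{s:ex} gives two examples.

\section{Main results}\label{s:main}

The variational equation
\begin{equation}\label{var}
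\beta_0\frac{dy}{d\psi}=\bigl(f'(x_0(\psi))-\alpha_0A\bigr)y
\end{equation}
has the periodic solutions $q_1=x_0'$ and $q_2=Ax_0$. The stability assumption means that its other $n-2$ multipliers lie inside the unit circle. Let $p_1,p_2$ be the periodic solutions of the adjoint equation with $p_j^Tq_k=\delta_{jk}$. For a covariant field $b$ put
\begin{equation}\label{mean}
\G[b](\vartheta)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
p_1^T(\vartheta+\theta)\,b(x_0(\vartheta+\theta),\theta,\xi)\,d\theta\,d\xi .
\end{equation}
A prime on a field denotes the derivative in $x$.

In Section \ref{s:loc} we recall coordinates $(\psi,\varphi,h)$ near $\T$ in which $(\psi,\varphi,0)$ is the point $e^{A\varphi}x_0(\psi)$. The parametrization of $\T$ by $(\psi,\varphi)$ modulo $2\pi$ is a covering of some finite degree $d_0$. If $d_0>1$, we work on the corresponding cover of a neighborhood of $\T$.

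Fix any $\beta_2>\beta_0$ and assume throughout that $0<\beta\le\beta_2$. Constants may depend on $f,g,\beta_2$, but never on $\alpha,\beta,\gamma$. A \emph{solution} means a solution of \eqref{sys} with $\dist(x(t_0),\T)<\delta$ for some $t_0$, where $\delta>0$ depends only on the unperturbed system. We call it \emph{locked} if the continuous function
\[
\vartheta(t)=\psi(t)-\beta t
\]
is bounded for $t\ge t_0$.

The locking theorems share the following conclusions. Let $G$ be a $2\pi$-periodic function, let $\mu,\epsilon>0$, and put $\Delta=(\beta-\beta_0)/\mu$.

\medskip\noindent
\textbf{Property $\PL_\epsilon(\mu,G)$.} Every solution stays in the coordinate neighborhood and is $\epsilon$-close to $\T$ for large $t$. Moreover:
\begin{enumerate}
\item[(L1)] If $\min G+\epsilon\le\Delta\le\max G-\epsilon$, every solution is locked. For large $t$, $\vartheta(t)$ stays within $\epsilon$ of a compact interval, possibly a point, on which $|G-\Delta|\le\epsilon$.
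\item[(L2)] If $\Delta\le\min G-\epsilon$ or $\Delta\ge\max G+\epsilon$, then every solution satisfies $\liminf_{t\to\infty}|\vartheta(t)|/t>0$.
\end{enumerate}

\noindent
\textbf{Property $\PM_\epsilon(\mu,G)$.} A three-dimensional $C^l$ integral manifold $\mathfrak M$, which is $\epsilon$-close to $\T\times\R$, attracts all solutions exponentially. Suppose in addition that
\begin{equation}\label{reg}
\min G<\Delta<\max G,\qquad |G-\Delta|+|G'|\ge\epsilon\ \text{ everywhere}.
\end{equation}
Then each root $\vartheta_j\in[0,2\pi)$ of $G=\Delta$ gives a two-dimensional $C^l$ integral manifold $\mathfrak N_j\subset\mathfrak M$ of the form
\[
x=e^{A\varphi}\bigl(x_0(\beta t+\vartheta_j)+V_j(\beta t,\alpha t-\varphi)\bigr),\qquad \varphi,t\in\R,
\]
where $V_j$ is continuous, $2\pi$-periodic in both arguments, and $|V_j|\le\epsilon$. It is asymptotically stable if $G'(\vartheta_j)<0$ and unstable otherwise. Every solution tends to one of the $\mathfrak N_j$.

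\medskip
If a given $G$ is constant on no interval, the intervals in (L1) become uniformly short as $\epsilon\to0$. Thus for any $\epsilon_1>0$ and small $\epsilon$, (L1) gives each solution a constant $\sigma$ with
\[
\inf_\varphi|x(t)-e^{A\varphi}x_0(\beta t+\sigma)|<\epsilon_1\quad\text{for large }t .
\]
This is the conclusion of \cite[Theorems 2.2 and 2.4]{RSTY}, now also at the interior critical values of $G$. For a given $G$, the second condition in \eqref{reg} amounts to keeping $\Delta$ away from the critical values.

\subsection{Non-degenerate case}

Put $G_1=\G[g]$.

\begin{theorem}\label{t1}
For every $\epsilon>0$ there exist $N,K,\gamma_1>0$ such that $\PL_\epsilon(\gamma,G_1)$ and $\PM_\epsilon(\gamma,G_1)$ hold whenever $0<\gamma\le\gamma_1$ and
\begin{equation}\label{nonres}
|k(\alpha-\alpha_0)+m\beta_0|\ge K\gamma\quad\text{for all integers }1\le k\le N,\ |m|\le N .
\end{equation}
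\end{theorem}

Condition \eqref{nonres} holds for all large $\alpha$, and it excludes a set of $\alpha$ of measure $O(\gamma)$. For fixed $\alpha$ it holds for all small $\gamma$ as soon as
\[
\omega=(\alpha-\alpha_0)/\beta_0
\]
is irrational. No Diophantine condition is needed.

To describe the excluded strips, fix coprime integers $m$ and $k\ge1$, and write
\begin{equation}\label{strip}
\beta=\beta_0+\gamma\Delta,\qquad \alpha=\alpha_0+\tfrac mk\beta+\gamma D,\qquad
\zeta=\varphi-\alpha t+\tfrac mk\beta t .
\end{equation}
Consider the flow on the two-torus given by
\begin{equation}\label{lim}
\frac{d\vartheta}{d\tau}=P_1(\vartheta,\zeta)-\Delta_0,\qquad
\frac{d\zeta}{d\tau}=P_2(\vartheta,\zeta)-D_0,
\end{equation}
where
\[
P_j(\vartheta,\zeta)=\frac1{2\pi k}\int_0^{2\pi k}p_j^T(\vartheta+\theta)\,
g\bigl(x_0(\vartheta+\theta),\theta,\tfrac mk\theta-\zeta\bigr)\,d\theta .
\]
Let $\mathcal R$ be its chain recurrent set \cite{Con}. It consists of the points that, for all $\varepsilon,T>0$, can be joined to themselves by finitely many orbit segments of duration at least $T$ with jumps smaller than $\varepsilon$. We say that a closed orbit \emph{winds} if the net change of $\vartheta$ along it is not zero.

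\begin{theorem}\label{t2}
Let $O$ be a neighborhood of $\mathcal R$. If $\gamma$ and $|\Delta-\Delta_0|+|D-D_0|$ are small enough, then every solution satisfies $(\vartheta(t),\zeta(t))\in O$ for large $t$.

Suppose that $\mathcal R$ consists of finitely many equilibria and hyperbolic closed orbits. Then, for such parameters, every solution eventually stays near one of them, and it is locked unless this is a winding closed orbit. Each closed orbit occurs for some solution. Hence all solutions are locked if and only if no closed orbit of \eqref{lim} winds.
\end{theorem}

The assumption of the second part holds for Morse--Smale flows, which are open and dense among flows on the torus \cite{Pei}. Theorems \ref{t1} and \ref{t2} remain valid if $g_1\equiv0$.

\subsection{Degenerate case}

Now let $g_1\equiv0$, and let $u_1$ be the antiderivative of $g$ in $\xi$ with zero mean. Put
\[
G_2=\G[g'u_1],\qquad G_3=\G[\tfrac12f''(u_1,u_1)] .
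\]
Integration by parts in $\xi$ shows that $G_2$ is the function used in \cite{RSTY}. Let $\nu=1$; if $g$ does not depend on $x$, we also allow $\nu=2$. The effective intensity is
\begin{equation}\label{mu}
\mu=\gamma^2/\bar\alpha^{\,\nu},\qquad \bar\alpha=\max\{1,\alpha\}.
\end{equation}
Let $d\le\infty$ be the degree of $g$ as a Fourier series in $\xi$, and put
\[
\Lambda(\alpha)=\sum_{1\le k\le2d}\frac1{k^2\dist(k\omega,\Z)} .
\]
The function $\Lambda^{2/3}$ is bounded by $\sum k^{-4/3}\dist(k\omega,\Z)^{-2/3}$, which is integrable over a period. So $\Lambda$ is finite almost everywhere, and $\{\Lambda>\Lambda_0\}$ has measure $O(\Lambda_0^{-2/3})$ in every interval of length $\beta_0$. For $d=1$, as in optical injection into a laser, only the values with $2\omega\in\Z$ are singular.

If $\Lambda(\alpha)<\infty$, the linear response equation
\begin{equation}\label{resp}
\mathcal LW:=\bigl[\beta_0(\partial_\psi+\partial_\theta)+(\alpha-\alpha_0)\partial_\xi
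-f'(x_0(\psi))+\alpha_0A\bigr]W=g(x_0(\psi),\theta,\xi)
\end{equation}
has a unique periodic solution $W(\psi,\theta,\xi)$ with harmonics $1\le|k|\le d$ in $\xi$ (Lemma \ref{l:resp}). Define
\[
\Gamma_\alpha=\G\bigl[\tfrac12f''(W,W)+g'W\bigr],
\]
where $W$ is evaluated at $\psi=\vartheta+\theta$ in \eqref{mean}.

\begin{theorem}\label{t3}
For all $\epsilon,\Lambda_0>0$ there is $\mu_1>0$ such that $\PL_\epsilon(\mu,\bar\alpha^{\,\nu}\Gamma_\alpha)$ and $\PM_\epsilon(\mu,\bar\alpha^{\,\nu}\Gamma_\alpha)$ hold whenever
\[
\alpha>0,\qquad \Lambda(\alpha)\le\Lambda_0,\qquad 0<\mu\le\mu_1 .
\]
For such $\alpha\ge1$ one has $\|\alpha^\nu\Gamma_\alpha-G_{\nu+1}\|_{C^1}\le C(\Lambda_0)/\alpha$.
\end{theorem}

To leading order, the boundaries of the locking region are therefore the parabolas $\beta-\beta_0=\gamma^2\min\Gamma_\alpha$ and $\beta-\beta_0=\gamma^2\max\Gamma_\alpha$. For large $\alpha$, the condition on $\Lambda$ can be exchanged for a lower bound on $\gamma$.

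\begin{theorem}\label{t4}
For all $\epsilon,c>0$ there exist $\alpha_1,\mu_1>0$ such that, for $\alpha\ge\alpha_1$ and $\mu\le\mu_1$,
\[
\gamma\ge c\,\alpha^{\nu-l}\ \Longrightarrow\ \PL_\epsilon(\mu,G_{\nu+1}),\qquad
\gamma\ge c\,\alpha^{\nu+1-l}\ \Longrightarrow\ \PM_\epsilon(\mu,G_{\nu+1}).
\]
If $f$ and $g$ are real analytic, both properties hold for $\gamma\ge e^{-c_0\alpha}$, where $c_0>0$ depends only on $f$ and $g$.
\end{theorem}

For $\nu=1$, locking thus holds in the range $c\alpha^{1-l}\le\gamma\le\sqrt{\mu_1\alpha}$. Even for $l=4$, this replaces the lower bound $c_1/\alpha$ of \cite{RSTY} by $c/\alpha^3$. The new bound is optimal for every admissible $f$.

\begin{theorem}\label{t5}
Let $g_1\equiv0$, and let $c(\alpha)>0$ tend to zero as $\alpha\to\infty$. There are covariant forcings $\tilde g$ with zero mean in $\xi$, arbitrarily close to $g$ in $C^l$, and integers $m_j\to\infty$, with the following property. For large $j$, no solution of \eqref{sys} with the forcing $\tilde g$ is locked if
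\begin{equation}\label{bad}
\alpha=\alpha_0+m_j\beta,\qquad 0<\gamma\le c(\alpha)\alpha^{1-l},\qquad
|\beta-\beta_0|\le\min\{j\gamma^2/\alpha,\ \beta_0/2\}.
\end{equation}
\end{theorem}

For large $j$ the last inequality covers the whole cone given by $G_2$, and $G_2$ stays non-constant under small perturbations of $g$. The mechanism is that the wave phase locks to a remote sideband of the forcing. This shifts the modulation frequency by more than the width of the cone.

We claim optimality only for the locking threshold with $\nu=1$. Also, for $g_1\equiv0$ we do not describe the transition between Theorems \ref{t2} and \ref{t3} in the range not covered by Theorem \ref{t4}.

\section{Averaging}\label{s:av}

In this section $g_1\equiv0$. Norms of fields are taken in $(x,\theta,\xi)$, with $x$ in a fixed compact neighborhood of $\T$. Put
\[
\K v=\beta_0\partial_\theta v+v'f-f'v,\qquad \D=\alpha\partial_\xi+\K,\qquad
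Q(w)=\tfrac12f''(w,w)+g'w .
\]
These operations preserve covariance. Let $w$ be a covariant $C^1$ field with $\gamma\|w\|_{C^1}$ small. The substitution
\begin{equation}\label{sub}
x=z+\gamma w(z,\beta t,\alpha t)
\end{equation}
is then a change of variables near $\T$. Differentiating it, we obtain
\begin{multline}\label{id}
(I+\gamma w')(\dot z-f(z))=\bigl[f(z+\gamma w)-f(z)-\gamma f'(z)w\bigr]
+\gamma\bigl[g(z+\gamma w,\cdot)-g(z,\cdot)\bigr]\\
+\gamma(g-\D w)-\gamma(\beta-\beta_0)\partial_\theta w .
\end{multline}

\begin{lemma}\label{l:sub}
Let $i\in\{0,1\}$ and $\|w\|_{C^{i+1}}\le B/\bar\alpha$, and let $\mu$ from \eqref{mu} be small. Then $|x-z|\le B\sqrt\mu$ and
\[
\dot z=f(z)+\gamma^2Q(w)+\gamma(I+\gamma w')^{-1}(g-\D w)+E,
\]
where $E$ is covariant and $\|E\|_{C^i}\le C(B)\sqrt\mu\,(\mu+|\beta-\beta_0|)$.
\end{lemma}

\begin{proof}
We have $\gamma/\bar\alpha\le\sqrt\mu$. By Taylor's formula, the first bracket in \eqref{id} is $\frac12\gamma^2f''(w,w)+O(\gamma^3/\bar\alpha^3)$ in $C^i$. The second term is $\gamma^2g'w+O(\gamma^3/\bar\alpha^2)$, and it vanishes if $\nu=2$. So their sum is $\gamma^2Q(w)+O(\mu^{3/2})$, and $\gamma^2Q(w)=O(\mu)$. The last term of \eqref{id} is $O(\sqrt\mu\,|\beta-\beta_0|)$. It remains to multiply by $(I+\gamma w')^{-1}=I+O(\sqrt\mu)$.
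\end{proof}

For a field with zero mean in $\xi$, the antiderivative with zero mean is
\[
\partial^{-1}v(x,\theta,\xi)=\frac1{2\pi}\int_0^{2\pi}s\,v(x,\theta,\xi+s)\,ds .
\]
The operator $\partial^{-1}$ preserves covariance and commutes with $\K$. Put
\[
g^{[k]}=(-\partial^{-1}\K)^kg\in C^{l-k},\qquad
w_N=\sum_{k=0}^{N-1}\alpha^{-k-1}\partial^{-1}g^{[k]} .
\]
The first term of $w_N$ is $u_1/\alpha$. The sum $\D w_N$ telescopes, and
\begin{equation}\label{tele}
g-\D w_N=\alpha^{-N}g^{[N]},\qquad 0\le N\le l .
\end{equation}

\begin{lemma}\label{l:hf}
Let $i\in\{0,1\}$ and $\eta>0$. For all sufficiently large $\alpha$ there is a covariant field $w$ with
\[
\|w-u_1/\alpha\|_{C^{i+1}}\le C\alpha^{-2},\qquad \|g-\D w\|_{C^i}\le\eta\,\alpha^{i-l}.
\]
Here $C$ depends only on $f$ and on a bound for $\|g\|_{C^l}$. If $f$ and $g$ are real analytic, the second bound can be replaced by $e^{-2c_0\alpha}$ for some $c_0>0$, with $C$ depending on $f$ and $g$.
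\end{lemma}

\begin{proof}
Take $N=l-i$. Then $w_N\in C^{i+1}$ and $g^{[N]}\in C^i$. Mollify $g^{[N]}$ with a kernel that is radial in $x$. Since $e^{A\varphi}$ is orthogonal, this gives a smooth covariant field $v$ with zero mean and $\|g^{[N]}-v\|_{C^i}\le\eta/2$. For $w=w_N+\alpha^{-N-1}\partial^{-1}v$ we get from \eqref{tele}
\[
g-\D w=\alpha^{-N}(g^{[N]}-v)-\alpha^{-N-1}\K\partial^{-1}v .
\]
Both bounds follow for large $\alpha$.

In the analytic case, $f$ and $g$ extend to a complex neighborhood of some width $r$, and \eqref{tele} holds for every $N$. Apply Cauchy's estimate $k$ times, losing the width $r/(2k)$ each time. This gives $\|g^{[k]}\|_{C^2}\le C_1(C_1k)^k$. Take $w=w_N$ with $N=\lfloor\alpha/(eC_1)\rfloor$. The residual is at most $C_1e^{-N}$. The first bound holds because $(C_1k/\alpha)^k\le(C_1k/\alpha)e^{1-k}$ for $1\le k\le N$.
\end{proof}

\section{Local coordinates and linear response}\label{s:loc}

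The coordinates are those of \cite[Sections 4 and 5]{RSTY}, with a convenient normalization. Let $\Omega(\psi,\psi')$ be the transition matrix of \eqref{var}. The subspaces $\{v:\ p_1^T(\psi)v=p_2^T(\psi)v=0\}$ consist of the initial values of decaying solutions. They form an orientable, hence trivial, $C^l$ bundle over the circle. Let the columns of $\Phi(\psi)$ be a periodic $C^l$ basis of this bundle that is orthonormal for the quadratic form $\int_\psi^\infty|\Omega(s,\psi)v|^2ds$. Along a decaying solution $v(\psi)$ the derivative of this form is $-|v|^2$. Hence
\[
\beta_0\Phi'+\Phi H=(f'(x_0)-\alpha_0A)\Phi,\qquad h^TH(\psi)h\le-2\kappa|h|^2,
\]
with a periodic matrix $H$ and some $\kappa>0$. Put
\[
z=e^{A\varphi}\bigl(x_0(\psi)+\Phi(\psi)h\bigr),\qquad \phi=(\psi,\varphi).
\]
For small $h_0$ these are $C^l$ coordinates on $\{|h|\le2h_0\}$. We write $U=\{|h|\le h_0\}$. An equation $\dot z=f(z)+F$ takes the form
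\begin{equation}\label{coord}
\begin{pmatrix}\dot\psi-\beta_0\\ \dot\varphi-\alpha_0\\ \dot h-H(\psi)h\end{pmatrix}
=\mathcal N(\psi,h)+J(\psi,h)\,e^{-A\varphi}F,
\end{equation}
where
\begin{gather*}
J=\bigl[x_0'+\Phi'h,\ \ A(x_0+\Phi h),\ \ \Phi\bigr]^{-1},\\
\mathcal N=J\,\bigl(f(x_0+\Phi h)-f(x_0)-f'(x_0)\Phi h\bigr).
\end{gather*}
Both functions are $C^3$. The first two rows of $J(\psi,0)$ are $p_1^T$ and $p_2^T$. Moreover, $\mathcal N$ and $\partial_\psi\mathcal N$ are $O(|h|^2)$, and $\partial_h\mathcal N=O(|h|)$.

\begin{lemma}\label{l:resp}
Let $g_1\equiv0$ and $\Lambda(\alpha)\le\Lambda_0$. Then \eqref{resp} has a unique periodic solution $W$ with harmonics $1\le|k|\le d$ in $\xi$. There is a covariant field $w$ on $U$, of degree at most $d$ in $\xi$, such that $w(x_0(\psi),\theta,\xi)=W(\psi,\theta,\xi)$ and
\[
\|w\|_{C^2}\le C/\bar\alpha,\qquad \|w-u_1/\alpha\|_{C^2}\le C\alpha^{-2}\ \text{ if }\alpha\ge1 .
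\]
The residual $M=g-\D w$ satisfies
\[
|M|+|\partial_\phi M|\le C\bar\alpha^{-2}|h|,\qquad |\partial_hM|\le C\bar\alpha^{-2}.
\]
The constant $C$ depends on $\Lambda_0$.
\end{lemma}

\begin{proof}
Take $N=2$ if $\alpha\ge1$ and $N=0$ otherwise, and put $v=g^{[N]}\in C^2$. The Fourier coefficients of $g$ in $\xi$ have $C^i$ norm $O(|k|^{i-4})$ for $i\le4$. Hence, for both values of $N$, the Fourier coefficients $v_k(\psi,\theta)$ of $v(x_0(\psi),\theta,\xi)$ satisfy
\[
\|v_k\|_{C^i}\le C|k|^{i-4},\qquad i\le2 .
\]
We solve $\mathcal L\hat W=v(x_0(\psi),\theta,\xi)$ for each harmonic by integrating along the lines $(\psi-s,\theta-s)$. The unique periodic solution is
\begin{multline*}
\hat W_k(\psi,\theta)=\frac1{\beta_0}\bigl(I-e^{-2\pi\mathrm ik\omega}\Omega(\psi,\psi-2\pi)\bigr)^{-1}\\
\times\int_0^{2\pi}e^{-\mathrm ik\omega s}\,\Omega(\psi,\psi-s)\,v_k(\psi-s,\theta-s)\,ds .
\end{multline*}
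Here $\Omega(\psi,\psi-2\pi)=\Omega(\psi,0)\Omega(2\pi,0)\Omega(\psi,0)^{-1}$. The eigenvalue $1$ of $\Omega(2\pi,0)$ is semisimple, and the others lie inside the unit circle. So the inverse above and its first two $\psi$-derivatives are $O(1/\dist(k\omega,\Z))$. Therefore
\[
\|\hat W_ke^{\mathrm ik\xi}\|_{C^2}\le\frac{C}{k^2\dist(k\omega,\Z)},\qquad\text{and so}\qquad
\|\hat W\|_{C^2}\le C\Lambda_0 .
\]

For $z$ with coordinates $(\psi,\varphi,h)$ define
\[
\hat w(z,\theta,\xi)=e^{A\varphi}\hat W(\psi,\theta,\xi-\varphi),\qquad
w=w_N+\bar\alpha^{-2}\hat w .
\]
The bounds on $w$ are clear, and $M=\bar\alpha^{-2}(v-\D\hat w)$ by \eqref{tele}. From \eqref{coord} we get
\[
e^{-A\varphi}\D\hat w=\mathcal L\hat W+\mathcal N_1\partial_\psi\hat W
+\mathcal N_2(A\hat W-\partial_\xi\hat W)-\bigl(f'(x_0+\Phi h)-f'(x_0)\bigr)\hat W .
\]
The last three terms are products of a $C^1$ function independent of $h$ and a $C^2$ function that vanishes at $h=0$. Also $e^{-A\varphi}v-\mathcal L\hat W$ is $C^2$ and vanishes at $h=0$. This gives the bounds on $M$.

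Finally, a covariant field satisfies $w'Ax+\partial_\xi w=Aw$. Hence the restriction of $\D w$ to $x_0(\psi)$ is $\mathcal L$ applied to the restriction of $w$. Since $M=0$ on $\T$, the restriction of $w$ solves \eqref{resp}. Uniqueness was shown above for each harmonic.
\end{proof}

\section{Investigation of the system near the torus}\label{s:dyn}

All cases will be reduced to a system on $U$ of the form
\begin{equation}\label{nf}
\dot z=f(z)+\mu b(z,\beta t,\alpha t)+R(z,\beta t,\alpha t),\qquad 0<\mu\le\eta,
\end{equation}
with covariant $b$ and $R$. We use two conditions on the remainder:
\begin{enumerate}
\item[(R0)] $R$ is continuous and $|R|\le\eta(\mu+|\beta-\beta_0|+|h|)$.
\item[(R1)] In addition, $R$ is $C^1$, $|\partial_\phi R|\le\eta(\mu+|\beta-\beta_0|+|h|)$ and $|\partial_hR|\le\eta$.
\end{enumerate}
As before, $\Delta=(\beta-\beta_0)/\mu$. We need the following classical theorem; see \cite[Chapter 7]{NS} and also \cite[Chapter VII]{Hale}. To pass from its autonomous form to this one, adjoin a large multiple of $t$ to the variables $\phi$.

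\begin{lemma}\label{l:graph}
For all $\kappa,L>0$ there is $\rho_0>0$ with the following property. Consider
\[
\dot\phi=F_1(\phi,y,t),\qquad \dot y=F_2(\phi,y,t),
\]
where $\phi$ ranges over a torus, $|y|\le r$, $t\in\R$, and $F_1,F_2$ and their first derivatives are bounded and uniformly continuous. Suppose that $\sup_{|y|=r}y^TF_2<0$ and
\[
v^T\partial_yF_2\,v\le-\kappa|v|^2,\qquad |\partial_yF_1|\le L,\qquad
|\partial_\phi F_1|,\ |\partial_\phi F_2|\le\rho\le\rho_0 .
\]
Then the solutions that stay in $|y|\le r$ for all negative times fill the graph of a $C^1$ function $y=S(\phi,t)$ with $|\partial_\phi S|\le2\rho/\kappa$. Every solution converges exponentially to a solution on this graph.
\end{lemma}

By the variational equation, vectors tangent to the graph grow or decay at a rate of at most $\rho(1+2L/\kappa)$. The normal component $\delta y-\partial_\phi S\,\delta\phi$ decays at a rate of at least $\kappa-2L\rho/\kappa$. We take $\rho_0$ so small that the second rate exceeds $l$ times the first. The graph is then $l$-normally hyperbolic.

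Let $a=(a_1,a_2)$, where $a_j(\psi,\theta,\xi)=p_j^T(\psi)\,b(x_0(\psi),\theta,\xi)$.

\begin{lemma}\label{l:phase}
Let $b$ and its $z$-derivatives up to order two be bounded by $B$, and let $\eta$ be small in terms of $B$. Put $\rho=\mu+\eta|\beta-\beta_0|$.

\emph{(i)} Assume \emph{(R0)}. Then $U$ is forward invariant, and every solution in $U$ enters a forward invariant set $|h|\le C\rho$, on which $|\dot\psi-\beta_0|\le C\rho$. Here $C=C(B)$. If $|\Delta|\le L$, then on this set
\begin{equation}\label{phase}
\dot\phi=(\beta_0,\alpha_0)+\mu\bigl[a(\psi,\beta t,\alpha t-\varphi)+O(\eta)\bigr],
\end{equation}
with a constant depending on $B$ and $L$.

\emph{(ii)} Assume \emph{(R1)}. Then every solution in $U$ converges exponentially to a solution on an integral manifold $\mathfrak M=\{h=S(\phi,t)\}$ with $|S|+|\partial_\phi S|\le C\rho$. On $\mathfrak M$, the error term $O(\eta)$ in \eqref{phase} has $\phi$-derivative $O(\eta)$.
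\end{lemma}

\begin{proof}
We have $|\mu b+R|\le C\rho+\eta|h|$. If $h_0$ was chosen small in terms of $f$, then \eqref{coord} gives
\[
\frac{d|h|}{dt}\le-\kappa|h|+C\rho\quad\text{on }U .
\]
This proves the first assertions of (i). If $|\Delta|\le L$, then $h=O(\mu)$. The error in \eqref{phase}, including its factor $\mu$, has three parts. The term $\mathcal N$ is $O(\mu^2)$. The change in $\mu Je^{-A\varphi}b$ caused by setting $h=0$ is $O(\mu^2)$. The term $Je^{-A\varphi}R$ is $O(\eta\mu)$.

For (ii), apply Lemma \ref{l:graph} with $y=h$ on $|h|\le C\rho$. There the $\phi$-derivatives of the right-hand sides are $O(\rho)$, the derivative $\partial_h\dot\phi$ is bounded, and $\partial_h\dot h=H+O(\eta)$. If $|\Delta|\le L$, then $S$ and $\partial_\phi S$ are $O(\mu)$. So on the graph the $\phi$-derivatives of the three parts of the error obey the same bounds as the parts themselves.
\end{proof}

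\begin{lemma}\label{l:scalar}
Let $G$ be continuous and periodic, with $\min G<-\epsilon'$ and $\max G>\epsilon'$. Suppose that $|\dot\Theta-\mu G(\Theta)|\le\mu\epsilon'$ for large $t$. Then $\Theta$ is bounded as $t\to\infty$, and $|G|\le\epsilon'$ on $[\liminf\Theta,\limsup\Theta]$.
\end{lemma}

\begin{proof}
For large $t$, a point with $G>\epsilon'$ can be crossed only upwards, and a point with $G<-\epsilon'$ only downwards. Both kinds recur periodically, so $\Theta$ is bounded. Each interior point of the limit interval is crossed in both directions at arbitrarily late times, so $|G|\le\epsilon'$ there. If the interval is a point, then $\Theta$ converges to it. In that case $|G|>\epsilon'$ at this point would keep $\dot\Theta$ away from zero, which is impossible.
\end{proof}

\begin{proposition}\label{prop}
For all $B,\epsilon>0$ there exist $N,K,\eta>0$ with the following property. Let $\|b\|_{C^2}\le B$, let $b$ have degree at most $d'\le\infty$ in $\xi$, and let
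\begin{equation}\label{nr2}
|k(\alpha-\alpha_0)+m\beta_0|\ge K\mu\quad\text{for }1\le k\le\min\{N,d'\},\ |m|\le N .
\end{equation}
Under \emph{(R0)}, the solutions of \eqref{nf} in $U$ have property $\PL_\epsilon(\mu,\G[b])$. Under \emph{(R1)}, they also have property $\PM_\epsilon(\mu,\G[b])$, with $C^1$ in place of $C^l$. The manifold $\mathfrak M$ is $l$-normally hyperbolic, and so is each $\mathfrak N_j$ within $\mathfrak M$.
\end{proposition}

\begin{proof}
Put $G=\G[b]$. The statements on closeness to $\T$ and on $\mathfrak M$ follow from Lemma \ref{l:phase}. By part (i) of that lemma there is $L=L(B)>\max|G|$ such that, for small $\eta$ and $|\Delta|\ge L$, eventually $|\dot\vartheta|\ge|\beta-\beta_0|/2$. This settles such $\Delta$. From now on $|\Delta|\le L$.

\emph{Step 1: averaging.} Let $\epsilon'>0$ be small, to be chosen in terms of $B$ and $\epsilon$. The function $a(\vartheta+\theta,\theta,\xi)$ is bounded in $C^2$. So there is $N=N(B,\epsilon')$ such that its Fej\'er mean in $(\theta,\xi)$,
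\[
\sum_{|k|,|m|\le N}c_{km}(\vartheta)e^{\mathrm i(k\xi+m\theta)},
\]
approximates it within $\epsilon'/4$ in $C^1$. The $c_{km}$ are bounded in $C^2$ and vanish for $|k|>d'$, and $c_{00}=(G,\tilde G)$ for some function $\tilde G$.

Put $y=(\vartheta,\zeta)$ with $\zeta=\varphi-\alpha_0t$, and $\lambda_{km}=k(\alpha-\alpha_0)+m\beta$. By \eqref{nr2} and $|\beta-\beta_0|\le L\mu$, for small $\eta$ we have $|\lambda_{km}|\ge(K-NL)\mu$ whenever $(k,m)\neq0$ and $c_{km}\not\equiv0$. Define
\[
Y=(\Theta,Z)=y-\mu\sum_{(k,m)\ne0}\frac{c_{km}(\vartheta)\,e^{-\mathrm ik\zeta}\,e^{\mathrm i\lambda_{km}t}}{\mathrm i\lambda_{km}},
\]
where the vanishing terms are omitted. For $K\ge2NL$, the correction is bounded by $C_N/K$ together with two $y$-derivatives. Its explicit time derivative cancels the oscillating harmonics in \eqref{phase}. Its $y$-derivative is multiplied by $\dot y=O(\mu)$. Choose first $K$ large and then $\eta$ small. We obtain $|Y-y|\le\epsilon'$ and
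\begin{equation}\label{slow}
\dot\Theta=\mu\bigl(G(\Theta)-\Delta+r_1\bigr),\qquad
\dot Z=\mu\bigl(\tilde G(\Theta)+r_2\bigr),\qquad |r_1|,|r_2|\le\epsilon' .
\end{equation}
Under (R1), the $Y$-derivatives of $r_1$ and $r_2$ on $\mathfrak M$ are also at most $\epsilon'$, by Lemma \ref{l:phase}(ii).

\emph{Step 2: locking.} Let $\epsilon'<\epsilon/2$. Then (L1) follows from Lemma \ref{l:scalar} applied to $G-\Delta$. In the situation of (L2), eventually $|\dot\Theta|\ge\mu\epsilon/2$.

\emph{Step 3: the locked manifolds.} Assume \eqref{reg} and (R1). Since $G$ is bounded in $C^2$, for small $r=r(B,\epsilon)$ we have $|G'|\ge\epsilon/2$ on the intervals $I_j=[\vartheta_j-r,\vartheta_j+r]$. Outside their middle halves, $|G-\Delta|$ is bounded below in terms of $B,\epsilon,r$. Indeed, by \eqref{reg}, a point where $|G-\Delta|$ is small lies close to a root.

Apply Lemma \ref{l:graph} to \eqref{slow} on $\mathfrak M$, in the time $\mu t$, with $(Z,\Theta-\vartheta_j)$ in the role of $(\phi,y)$. Reverse time if $G'(\vartheta_j)>0$. For small $\epsilon'$ the hypotheses hold with $\kappa=\epsilon/4$ and $\rho=\epsilon'$. We obtain manifolds $\mathfrak N_j$, which are graphs over $(Z,t)$ with $\Theta\in I_j$ and have the stated stability.

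By Lemma \ref{l:scalar}, every solution on $\mathfrak M$ eventually stays in some $I_j$. If $G'(\vartheta_j)<0$, it converges to $\mathfrak N_j$. If $G'(\vartheta_j)>0$, it lies on $\mathfrak N_j$. Lemma \ref{l:phase}(ii) extends the convergence to all solutions in $U$.

System \eqref{nf} and the correction $Y-y$ are invariant under
\[
(z,t)\mapsto(e^{2\pi\alpha A/\beta}z,\ t+2\pi/\beta).
\]
The manifolds are characterized by the solutions that remain in the respective neighborhoods, so they are invariant too. Using $Z+\alpha_0t$ as the angular parameter on $\mathfrak N_j$, we get the stated form, with $|V_j|\le C(r+\epsilon'+\mu)\le\epsilon$.
\end{proof}

\section{Proofs of theorems}\label{s:proofs}

Suppose that \eqref{nf} arises from \eqref{sys} by a substitution \eqref{sub} with $\gamma\|w\|_{C^1}$ small, possibly with $w=0$. Then Proposition \ref{prop}, applied with $\epsilon/2$, gives the same properties for \eqref{sys} with $\epsilon$.

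The manifolds are then of class $C^l$ in the original variables, for the following reason. In the variable $e^{-A\alpha t}x$, system \eqref{sys} is $2\pi/\beta$-periodic and of class $C^l$. The section of $\mathfrak M$ at $t=0$ is a compact invariant $C^1$ manifold of its period map. It is $l$-normally hyperbolic, because a $C^1$ change of variables does not affect the rates. Such a manifold of a $C^l$ diffeomorphism is $C^l$ by \cite[Theorem 4.1]{HPS}. The same argument within $\mathfrak M$ applies to $\mathfrak N_j$.

\subsection{Non-degenerate case}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{prop} with $\mu=\gamma$, $b=g$ and $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Use \eqref{phase} with $\mu=\eta=\gamma$ and $b=g$. In the variables $y=(\vartheta,\zeta)$ of \eqref{strip} it reads
\[
\dot y=\gamma\bigl[c(y,\beta t)-(\Delta,D)+O(\gamma)\bigr],\qquad
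c(y,\theta)=a\bigl(\vartheta+\theta,\theta,\tfrac mk\theta-\zeta\bigr).
\]
The function $c$ is $2\pi k$-periodic in $\theta$, with mean $P=(P_1,P_2)$. Put $\tau=\gamma t$ and
\[
Y=y-\frac\gamma\beta\int_0^{\beta t}\bigl(c(y,\theta)-P(y)\bigr)d\theta=y+O(\gamma).
\]
If $X$ is the vector field of \eqref{lim}, then
\begin{equation}\label{pseudo}
|dY/d\tau-X(Y)|\le\epsilon':=C\gamma+|\Delta-\Delta_0|+|D-D_0| .
\end{equation}
This holds for large $t$, and it holds for all $t\ge t_0$ if $h(t_0)=0$.

Let $y_*$ be a limit point of $Y$ on the torus, and let $T>0$. Take two late passages close to $y_*$ that are far apart in time, and cut the curve between them into pieces of duration between $T$ and $2T$. By Gronwall's inequality we get a closed chain through $y_*$ with jumps at most $C_T\epsilon'$. Hence every accumulation point of such points $y_*$ as $\epsilon'\to0$ belongs to $\mathcal R$. By compactness, this proves the first assertion.

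For the second assertion, let $O$ consist of disjoint discs around the equilibria and thin annuli around the closed orbits. We choose each annulus so that it carries an angle $\varsigma$ with $X\cdot\nabla\varsigma>0$, and so that $X$ points strictly inwards on both boundary circles or strictly outwards on both. This is possible by hyperbolicity. Every solution eventually stays in one component of $O$.

In a disc, $\vartheta$ is bounded. In an annulus whose orbit changes $\vartheta$ by $2\pi n_0$ per turn, $\vartheta-n_0\varsigma$ is single-valued and hence bounded. By \eqref{pseudo}, $\varsigma\to\infty$. So the solution is locked exactly if $n_0=0$.

Finally, take initial values with $h=0$ and with $Y$ on an arc across a given annulus. In the inward case, $Y$ stays in the annulus for all of them. In the outward case, the initial values that leave through the two boundary circles form two disjoint non-empty open subsets of the arc. These cannot cover the arc, so some solution stays.
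\end{proof}

\subsection{Degenerate case}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $w$ from Lemma \ref{l:resp} and apply Lemma \ref{l:sub} with $i=1$. We obtain \eqref{nf} with
\[
b=\bar\alpha^{\,\nu}Q(w),\qquad R=\gamma(I+\gamma w')^{-1}M+E .
\]
The field $b$ is bounded in $C^2$ in terms of $\Lambda_0$; recall that $g'=0$ if $\nu=2$. It has degree at most $2d$ in $\xi$, and $\G[b]=\bar\alpha^{\,\nu}\Gamma_\alpha$. Since $\gamma\bar\alpha^{-2}\le\sqrt\mu$, condition (R1) holds with $\eta=C\sqrt\mu$. For $1\le k\le\min\{N,2d\}$ we have
\[
|k(\alpha-\alpha_0)+m\beta_0|\ge\frac{\beta_0}{N^2\Lambda_0},
\]
so \eqref{nr2} holds for small $\mu$. Now Proposition \ref{prop} applies. The last assertion follows from $\|\alpha w-u_1\|_{C^2}\le C/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $i=0$ for property $\PL$ and $i=1$ for property $\PM$. Take $w$ from Lemma \ref{l:hf}, with some $\eta'$ in place of $\eta$. Put $b=g'u_1$ if $\nu=1$, and $b=\frac12f''(u_1,u_1)$ if $\nu=2$. Then $b\in C^2$, $\G[b]=G_{\nu+1}$, and
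\[
\|\gamma^2Q(w)-\mu b\|_{C^i}\le C\mu/\alpha .
\]
The hypothesis $\gamma\ge c\alpha^{\nu+i-l}$ means that $\gamma\alpha^{i-l}\le\mu/c$. Hence Lemma \ref{l:sub} gives \eqref{nf} with
\[
\|R\|_{C^i}\le C\bigl(\alpha^{-1}+\eta'/c+\sqrt\mu\bigr)(\mu+|\beta-\beta_0|).
\]
Take $\eta'$ and $\mu_1$ small, and then $\alpha_1$ large. Then (R0) or (R1), respectively, holds with the $\eta$ required in Proposition \ref{prop}. Condition \eqref{nr2} holds because $\alpha$ is large. In the analytic case take $i=1$ and use $\gamma e^{-2c_0\alpha}\le\mu\,\alpha^\nu e^{-c_0\alpha}$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\varrho$ be a smooth $S^1$-invariant cut-off function, equal to $1$ on $\T$ and supported in the coordinate neighborhood. For $m\ge1$ put
\[
b_m(x,\theta,\xi)=\varrho(x)\Bigl[\frac{f(x)-\alpha_0Ax}{\beta_0}\cos d_0\zeta-Ax\,\sin d_0\zeta\Bigr],
\qquad \zeta=\varphi(x)-\xi+m\theta .
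\]
The coordinate $\varphi(x)$ is defined up to multiples of $2\pi/d_0$, so $b_m$ is single-valued. It is covariant, has zero mean in $\xi$, and satisfies $\|b_m\|_{C^i}\le Cm^i$ for $i\le l$. Its $x$-derivatives are bounded uniformly in $m$. At $x=x_0(\psi)$ it equals $q_1\cos d_0\zeta-q_2\sin d_0\zeta$.

Given $\epsilon\in(0,1)$, define
\[
\tilde g=g+\sum_{j\ge1}\sigma_jb_{m_j},\qquad \sigma_j=2^{-j}\epsilon\,m_j^{-l},\qquad
g^{(j)}=g+\sum_{i<j}\sigma_ib_{m_i}.
\]
For any choice of the $m_j$, the series converges in $C^l$ and $\|\tilde g-g\|_{C^l}\le C\epsilon$. The $g^{(j)}$ are uniformly bounded in $C^l$.

Choose $m_j$ inductively so large that $\sigma_j\le\sigma_{j-1}/(2j)$ for $j\ge2$, and so that the following two conditions hold for all $\alpha\ge m_j\beta_0/2$:
\begin{enumerate}
\item[(a)] $c(\alpha)\alpha^{-l}\le\sigma_j/j^2$;
\item[(b)] there is a covariant $w$ with $\|w\|_{C^1}\le C/\alpha$ and $\|g^{(j)}-\D w\|_{C^0}\le\sigma_j/j$.
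\end{enumerate}
Condition (a) can be met because $c(\alpha)\to0$. Condition (b) can be met by Lemma \ref{l:hf} for $g^{(j)}$, with $i=0$ and $\eta=2^{-j}\epsilon(\beta_0/2)^l/j$.

Now assume \eqref{bad} and put $\mu=\gamma\sigma_j$. By (a), $\gamma^2/\alpha\le\mu/j^2$, and so $|\beta-\beta_0|\le\mu/j$. Use \eqref{id} for the forcing $\tilde g$, with $w$ from (b). The first two terms on its right-hand side are $O(\gamma^2/\alpha)$, and the last is $O(\mu/j)$. Since $\sum_{i>j}\sigma_i\le\sigma_j/j$, we have $\tilde g-\D w=\sigma_j(b_{m_j}+O(1/j))$. Thus
\[
\dot z=f(z)+\mu\,b_{m_j}(z,\beta t,\alpha t)+O(\mu/j),
\]
with constants independent of $j$.

Along a solution, $\zeta=\varphi-\alpha t+m_j\beta t=\varphi-\alpha_0t$. Lemma \ref{l:phase}(i) therefore gives, for large $t$,
\[
\dot\vartheta=\mu\bigl(\cos d_0\zeta+O(1/j)\bigr),\qquad
\dot\zeta=\mu\bigl(-\sin d_0\zeta+O(1/j)\bigr).
\]
By Lemma \ref{l:scalar}, $\zeta$ eventually stays within $O(1/j)$ of a zero of $\sin d_0\zeta$. For large $j$ it follows that $|\dot\vartheta|\ge\mu/2$ for all large $t$. So no solution is locked.
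\end{proof}

\section{Examples}\label{s:ex}

Let $x=(u,y)\in\mathbb C^2$ and $A(u,y)=(0,\mathrm iy)$, and consider
\[
\dot u=(1+\mathrm i\beta_0-|u|^2+\mathrm i\gamma a_1)u,\qquad
\dot y=(1+\mathrm i\alpha_0-|y|^2+\mathrm i\gamma a_2)y .
\]
Here $\T=\{|u|=|y|=1\}$, $\psi=\arg u$ and $\varphi=\arg y$. We prescribe the real functions $a_1,a_2$ on $\T$ in terms of $\psi$, $\theta=\beta t$ and $\chi=\alpha t-\varphi$. They extend analytically to $\mathbb C^2$, as polynomials in $u$, $\bar ye^{\mathrm i\alpha t}$ and their conjugates.

\subsection{Example 1: the strips in Theorem \ref{t1} are necessary}

Fix an integer $m$ and take
\[
a_1=-\tfrac12\sin(\psi-\theta)+\cos(m\theta-\chi),\qquad a_2=-\sin(m\theta-\chi).
\]
Then $G_1=-\frac12\sin\vartheta$. In the strip $\alpha=\alpha_0+m\beta+\gamma D$, the flow \eqref{lim} is
\[
\frac{d\vartheta}{d\tau}=-\Delta_0-\tfrac12\sin\vartheta+\cos\zeta,\qquad
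\frac{d\zeta}{d\tau}=-D_0-\sin\zeta .
\]
If $|D_0|<\sqrt3/2$ and $|\Delta_0|<\sqrt{1-D_0^2}-\frac12$, its chain recurrent set consists of the two hyperbolic closed orbits $\sin\zeta=-D_0$, and both wind. By Theorem \ref{t2}, no solution is locked for small $\gamma$. For $D_0=0$ this applies to every $\Delta_0$ in the interior of the range of $G_1$.

\subsection{Example 2: analyticity does not remove the lower bound}

Take
\begin{align*}
a_1&=\cos(\psi-\theta)\cos2\chi+\sin2\chi+\sum_{m\ge1}2^{-m}\cos(m\theta-\chi),\\
a_2&=-\sum_{m\ge1}2^{-m}\sin(m\theta-\chi).
\end{align*}
This forcing is real analytic, and $g_1\equiv0$. Let $U_j$ be the antiderivative of $a_j$ in $\chi$ with zero mean. Then $G_2$ is the mean of $U_1\partial_\psi a_1-U_2\partial_\chi a_1$ over $\theta$ and $\chi$ at $\psi=\vartheta+\theta$, which gives $G_2=\frac14\sin\vartheta$. By Theorem \ref{t4}, for large $\alpha$ and $e^{-c_0\alpha}\le\gamma\le\sqrt{\mu_1\alpha}$ the locking region is, to leading order,
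\[
|\beta-\beta_0|<\frac{\gamma^2}{4\alpha}.
\]
On the other hand, at $\alpha=\alpha_0+m\beta$ with $m\ge1$ and $\Delta_0=D_0=0$, the flow \eqref{lim} is
\[
\frac{d\vartheta}{d\tau}=2^{-m}\cos\zeta,\qquad \frac{d\zeta}{d\tau}=-2^{-m}\sin\zeta .
\]
By Theorem \ref{t2}, for each $m$ and all sufficiently small $\gamma$, no solution is locked anywhere in that cone.

\end{document}
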